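# Faithfulness of simple 2-representations by triangularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera proved that a complex of 1-morphisms in categorified quantum $\mathfrak{sl}_2$ is null-homotopic if it is null-homotopic in every simple 2-representation. We give a short proof: cancel the isomorphisms in the differential, then look at the *smallest* simple 2-representation on which the remaining complex is nonzero. The same argument proves Vera's acyclicity criterion under a weaker boundedness hypothesis. A variant extends both results to all finite types.

## 1. Introduction

Fix a field $K$. Let $\mathcal U$ be the graded, idempotent complete 2-category of Lauda and Rouquier categorifying quantum $\mathfrak{sl}_2$ [La, R1]. Their definitions agree by [Br]. Let $\mathcal L(n)$, $n\in\mathbb N$, be Rouquier's simple 2-representations. A 1-morphism $X$ acts on $\mathcal L(n)$ by a graded bimodule $\Phi_n(X)$.

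### Previous results

Building on [CR], Rouquier showed that null-homotopy in all the $\mathcal L(n)$ implies null-homotopy in integrable 2-representations [R1, Lemma 5.17]. Beliakova and Lauda showed that $\mathcal U$ is an inverse limit of flag 2-categories [BL]. Vera proved the following for a complex $C$ of 1-morphisms.

* **Main theorem** [V, Theorems 1.1 and 4.3]. If every $\Phi_n(C)$ is null-homotopic, then $C$ is null-homotopic. Hence a chain map $f$ is a homotopy equivalence if every $\Phi_n(f)$ is one.
* **Acyclicity criterion** [V, Theorems 1.2 and 4.14]. If $C(M)$ is bounded for every object $M$ of every integrable 2-representation, it suffices that every $\Phi_n(C)$ be acyclic.

Vera's is the only proof I know. It starts from Lauda's classification of the indecomposable 1-morphisms. Using $q$-binomial formulas for graded Hom spaces, it shows that indecomposables remain indecomposable and distinct in $\mathcal L(n)$ for *large* $n$ [V, 3.5, 4.11–4.13]. It then lifts split maps, builds homotopies inductively for half-bounded complexes, and reduces the unbounded case to these [V, 4.4–4.9]. The acyclicity criterion needs a further argument, using derived categories, the universal property of $\mathcal L(n)$ and a structure theorem from [CR].

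### What is new

Up to Morita equivalence, $\Phi_n(X)$ is a bimodule over two polynomial rings. Let $T_n(X)$ be the finite-dimensional graded vector space obtained by setting all their variables to zero (see §2).

**Theorem A.** *For any complex $C$ of 1-morphisms of $\mathcal U$, possibly unbounded in both directions, the following are equivalent:*

* (a) *$C$ is null-homotopic;*
* (b) *$\Phi_n(C)$ is null-homotopic for all $n$;*
* (c) *$T_n(C)$ is acyclic for all $n$.*

*If every $\Phi_n(C)$ is bounded above, these are also equivalent to:*

* (d) *$\Phi_n(C)$ is acyclic for all $n$.*

The implication (b)⇒(a) is Vera's main theorem at full strength, and (d)⇒(a) contains his acyclicity criterion. Criterion (c) and the one-sided hypothesis for (d) appear to be new.

The main contribution is the proof, which is all in §3. It starts from the same classification as Vera's, but uses no result proved in [V]. It computes no Hom space in $\mathcal L(n)$, compares no two different indecomposables, and lifts no maps or homotopies. It rests on a triangularity: for a fixed source and target, the indecomposables up to shift form a sequence $B_m$ with
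$$\Phi_n(B_m)=0\quad(m>n),\qquad \dim T_n(B_n)=1 .$$

The last two sections are supplements and are not needed for Theorem A. Section 4 shows that (d) requires some boundedness hypothesis. Section 5 extends both of Vera's theorems to all finite types, which settles that case of a question raised in the introduction of [V].

Gaussian elimination for complexes is standard [BN] and also appears in [V]. Combining minimal complexes with a cell filtration is familiar from Soergel bimodules; see for example [EH]. The filtration used here categorifies that of [Lu, Chapter 29].

## 2. The setting

Write $\mathcal U(\lambda,\mu)$ for the category of 1-morphisms $\lambda\to\mu$ and degree zero 2-morphisms, and $q$ for the grading shift. Differentials raise cohomological degree. A complex splits according to source and target, so we fix integers $\lambda\equiv\mu\pmod 2$ and work in $\mathcal U(\lambda,\mu)$.

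Call $n$ *admissible* if $\lambda$ and $\mu$ are both weights of $\mathcal L(n)$, that is, if
$$\lambda=2k-n,\qquad \mu=2l-n\qquad\text{for integers }0\le k,l\le n .$$
For other $n$, the functor $\Phi_n$ vanishes on $\mathcal U(\lambda,\mu)$. For admissible $n$ put
$$B_n=\begin{cases}E^{(l)}\,1_{-n}\,F^{(k)}&\text{if }\lambda+\mu\le0,\\[2pt] F^{(n-l)}\,1_{n}\,E^{(n-k)}&\text{if }\lambda+\mu>0.\end{cases}$$

We quote one theorem about $\mathcal U$.

**Lauda's classification** [La, §9]. *Every object of $\mathcal U(\lambda,\mu)$ is a finite direct sum of objects $q^sB_n$, with $s\in\mathbb Z$ and $n$ admissible. The degree zero endomorphism algebra of $B_n$ is $K$.*

This is the usual list, $E^{(a)}F^{(b)}1_\lambda$ for $\lambda\le b-a$ and $F^{(b)}E^{(a)}1_\lambda$ for $\lambda>b-a$, indexed by the middle weight. Indeed $b-a=(\lambda-\mu)/2$.

We next recall the definition of $\mathcal L(n)$ from [R1], in the notation of [V, §4.1]. Let $P_m=K[x_1,\dots,x_m]$ with $\deg x_i=2$. The affine nil Hecke algebra
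$$H_m=\operatorname{End}_{P_m^{\mathfrak S_m}}(P_m)$$
is a graded matrix algebra over $P_m^{\mathfrak S_m}$. So for any homogeneous primitive idempotent $e\in H_m$, the module $eP_m$ is free of rank one over $P_m^{\mathfrak S_m}$, and $H_me\cong P_m$ up to shift. The algebra $H_m$ has an anti-involution fixing the $x_i$ and the Demazure operators $\partial_i$.

The weight $2k-n$ category of $\mathcal L(n)$ consists of the finitely generated graded projective modules over
$$H_{k,n}=H_k\otimes K[x_{k+1},\dots,x_n]^{\mathfrak S_{n-k}}\subseteq H_n .$$
Up to shift, $E$ and $F$ act by induction and restriction. Between the indices $k$ and $k+a$, the divided powers $E^{(a)}$ and $F^{(a)}$ act by shifts of $H_{k+a,n}f$ and $f'H_{k+a,n}$. Here $f,f'$ are homogeneous primitive idempotents of the copy of $H_a$ in the variables $x_{k+1},\dots,x_{k+a}$.

The algebra $H_{k,n}$ is a graded matrix algebra over its centre
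$$A_k=P_n^{\mathfrak S_k\times\mathfrak S_{n-k}} .$$
Put $Z=A_0=A_n$. Fix homogeneous primitive idempotents $e_k\in H_k$, and replace $\Phi_n(X)$ by the $(A_l,A_k)$-bimodule $e_l\Phi_n(X)e_k$. This Morita equivalence respects tensor products, null-homotopy and acyclicity. Define
$$T_n(X)=K\otimes_{A_l}\Phi_n(X)\otimes_{A_k}K,$$
where elements of positive degree act on $K$ by zero. Put $T_n=0$ if $n$ is not admissible.

## 3. Proof of Theorem A

Call a complex *minimal* if its terms are written as finite direct sums of indecomposables and no matrix entry of its differential is an isomorphism.

**Lemma 1.** *In an additive category, let $C$ be a complex whose terms are finite direct sums of indecomposables. Then $C$ is isomorphic to the direct sum of a minimal complex and a null-homotopic complex.*

*Proof.* Suppose that $d^i$ has an invertible entry $a$:
$$d^i=\begin{pmatrix}a&b\\c&e\end{pmatrix}:X\oplus Y\longrightarrow X'\oplus Y' .$$
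Change coordinates by $\left(\begin{smallmatrix}1&a^{-1}b\\0&1\end{smallmatrix}\right)$ on $C^i$ and by $\left(\begin{smallmatrix}1&0\\-ca^{-1}&1\end{smallmatrix}\right)$ on $C^{i+1}$. Then $d^i$ becomes $\operatorname{diag}(a,\,e-ca^{-1}b)$. Since $d^2=0$, the null-homotopic complex $X\xrightarrow{a}X'$ splits off. In the complement, $d^{i-1}$ has lost a row and $d^{i+1}$ a column, and their other entries are unchanged. After finitely many such steps, $d^i$ has no invertible entry.

These steps change coordinates only on $C^i$ and $C^{i+1}$, so we can perform them for all even $i$ at once. Then do the same for all odd $i$. This second pass only deletes rows and columns of the even differentials, so what remains is minimal. ∎

**Lemma 2.** *For admissible $m>n$ we have $\Phi_n(B_m)=0$. For admissible $n$ we have $\dim T_n(B_n)=1$.*

*Proof.* The 1-morphism $B_m$ factors through the weight $m$ or $-m$, and neither is a weight of $\mathcal L(n)$ when $m>n$.

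For the second statement, we check that each divided power joining an index $k$ to the index $0$ or $n$ acts by a shift of $A_k$, with $A_k$ and $Z$ acting by multiplication.

* Between $0$ and $k$, the bimodules are $e_kH_{k,n}f$ and $f'H_{k,n}e_k$. Each is cut out of a matrix algebra over $A_k$ by two rank one idempotents, so it is free of rank one over $A_k$.
* From $n$ to $k$, the bimodule is $e_kf'H_ne_n$. Up to shift this is $e_kP_k\otimes f'K[x_{k+1},\dots,x_n]$, which is free of rank one over $A_k$. The anti-involution gives the same conclusion for $e_nH_nfe_k$, the bimodule from $k$ to $n$.

Since $B_n$ is a composite of two such divided powers, we get, up to shift,
$$\Phi_n(B_n)\cong A_l\otimes_ZA_k,\qquad T_n(B_n)\cong K\otimes_ZK=K.\qquad∎$$

**Proof of Theorem A.** Additive functors preserve null-homotopies, so (a)⇒(b)⇒(c) and (b)⇒(d).

For the converses, note that (c), (d) and the boundedness hypothesis pass to direct summands. By Lemma 1, it suffices to show that a nonzero minimal complex $C$ violates (c), and also violates (d) if every $\Phi_n(C)$ is bounded above.

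Let $n$ be the **least** index such that a shift of $B_n$ occurs in some term of $C$. By Lemma 2, $\Phi_n$ kills every summand that is not a shift of $B_n$, and each summand $q^sB_n$ contributes one line to $T_n(C)$.

Consider an entry $g:q^sB_n\to q^tB_n$ of the differential.

* If $s=t$, then $g$ is a non-invertible scalar, so $g=0$.
* If $s\ne t$, then $T_n(g)$ is a degree-preserving map between lines in different degrees, so $T_n(g)=0$.

Thus $T_n(C)$ is nonzero and has zero differential. So (c) fails, which proves the equivalence of (a), (b) and (c).

Suppose now that $\Phi_n(C)$ is bounded above, and let $i$ be maximal with $\Phi_n(C^i)\ne0$. A shift of $B_n$ occurs in $C^i$, so $T_n(C^i)\neq0$. If $\Phi_n(C)$ were acyclic, then $\Phi_n(d^{i-1})$ would be surjective. By right exactness of tensor products, so would $T_n(d^{i-1})$. But this map is zero. So (d) fails. ∎

**Corollary.** *Let $f:C\to D$ be a morphism of complexes of 1-morphisms of $\mathcal U$. Each of the following conditions implies that $f$ is a homotopy equivalence:*

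1. *every $\Phi_n(f)$ is a homotopy equivalence;*
2. *every $T_n(f)$ is a quasi-isomorphism;*
3. *every $\Phi_n(f)$ is a quasi-isomorphism between complexes that are bounded above.*

*Proof.* A chain map is a homotopy equivalence exactly when its cone is null-homotopic, and a quasi-isomorphism exactly when its cone is acyclic. Additive functors commute with cones. Apply Theorem A to $\operatorname{Cone}(f)$. ∎

This proves both parts of Vera's main theorem. It also proves both parts of his acyclicity criterion: his hypothesis, applied to the free module $M=H_{k,n}$, says that $\Phi_n(C)$ is bounded.

## 4. Criterion (d) needs a boundedness hypothesis

Take $\lambda=\mu=0$. Since $E$ and $F$ are biadjoint up to shift, there are shifts $W,W'$ of $EF1_0$ with a counit $W\to1_0$ and a unit $1_0\to W'$ of degree zero. Form the augmented bar and cobar complexes
$$\cdots\to W^2\to W\to1_0\to0,\qquad 0\to1_0\to W'\to W'^2\to\cdots .$$
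By the triangle identities, both become null-homotopic after composing with $F$ on the left. For even $n\ge2$, the functor $F$ acts on weight $0$ of $\mathcal L(n)$ by restriction, which detects exactness. So $\Phi_n$ takes both complexes to acyclic ones.

Splice them along $1_0$:
$$D=(\cdots\to W^2\to W\to W'\to W'^2\to\cdots).$$
Then $\Phi_n(D)$ is acyclic for even $n\ge2$, and zero for all other $n$.

If $D$ were null-homotopic, the image $\Phi_2(1_0)=A_1$ of the middle differential of $\Phi_2(D)$ would be a direct summand of $\Phi_2(W')$. But $\Phi_2(W')$ is a shift of $A_1\otimes_ZA_1$. This graded bimodule has rank two over $A_1$, and it is indecomposable because its one-dimensional lowest degree generates it. So $D$ satisfies (d) but not (a).

## 5. All finite types

The choice of a smallest representation still works when there is no explicit list of indecomposables.

Let $\mathfrak g$ be a finite-dimensional semisimple Lie algebra. Let $\dot{\mathbf U}$ be its idempotented quantum group over $\mathbb Q(q)$, and $V(\Lambda)$ the simple module of dominant highest weight $\Lambda$. In this section, $\mathcal U$ is the graded, idempotent complete 2-category attached to $\mathfrak g$ in [KL].

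The simple 2-representation $\mathcal L(\Lambda)$ is the quotient of $\bigoplus_\mu\mathcal U(\Lambda,\mu)$ by the morphisms that factor through direct sums of objects $YE_j1_\Lambda$. Write $v$ for the image of $1_\Lambda$, and $\Phi_\Lambda(X)$ for the functor by which $X$ acts.

We write $\operatorname{Nat}$ for natural transformations compatible with the shift, and homotopies are taken in this sense. We call $\Phi_\Lambda(C)$ *acyclic* if $\operatorname{Hom}(N,C(M))$ is acyclic for all objects $M,N$ of $\mathcal L(\Lambda)$. In terms of bimodules, these are the notions used above.

We quote three standard facts.

1. The categories $\mathcal U(\lambda,\mu)$ are Krull–Schmidt, and every 1-morphism has a left adjoint. The algebra $\mathbf A=\mathbb Q(q)\otimes_{\mathbb Z[q^{\pm1}]}K_0(\mathcal U)$ has a basis given by the indecomposables up to shift, and is a quotient of $\dot{\mathbf U}$. See [KL], in particular Theorem 1.1.
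2. The split Grothendieck group of $\mathcal L(\Lambda)$, tensored with $\mathbb Q(q)$, is $V(\Lambda)$. See [KK, R2, W], and [BD, §4] for an exposition.
3. A weight module over $\dot{\mathbf U}$ with finitely many weights is a direct sum of modules $V(\Lambda)$. An element of $\dot{\mathbf U}$ that kills every $V(\Lambda)$ is zero. See [Lu].

In a quotient of a Krull–Schmidt category, the indecomposables that survive remain indecomposable and distinct. So nonzero objects of $\mathcal L(\Lambda)$ have nonzero classes in $V(\Lambda)$, and
$$\Phi_\Lambda(X)=0\iff [X]\,V(\Lambda)=0.\tag{$*$}$$
Also, since $\dim V(\Lambda)_\Lambda=1$, every object of weight $\Lambda$ in $\mathcal L(\Lambda)$ is a summand of a direct sum of shifts of $v$.

**Theorem B.** *Let $C$ be a complex in $\mathcal U(\lambda,\mu)$. Suppose that for each dominant $\Lambda$, the complex $\Phi_\Lambda(C)$ is either null-homotopic, or acyclic and bounded above. Then $C$ is null-homotopic.*

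The corresponding statements for chain maps again follow by taking cones.

*Proof.* By Lemma 1 we may assume that $C$ is minimal. Suppose $C\ne0$. By facts 1 and 3 and $(*)$, some $\Phi_\Lambda(C)$ is nonzero. Choose such a $\Lambda$ minimal in the dominance order, and put $\Phi=\Phi_\Lambda$.

**Step 1.** *Let $X$ be an indecomposable summand of a term of $C$, with $\Phi(X)\ne0$. Then $X$ is a summand of a composite $RQ$, where $Q:\lambda\to\Lambda$ and $R:\Lambda\to\mu$.*

Let $J\subseteq\mathbf A1_\lambda$ be the span of the indecomposables with source $\lambda$ that are killed by $\Phi$ or are summands of a 1-morphism factoring through $\Lambda$. Both properties are preserved by composing on the left and taking summands, so $J$ is a submodule.

Every weight of $\mathbf A1_\lambda/J$ is a weight of $V(\Lambda)$ other than $\Lambda$. By fact 3, this quotient is a direct sum of modules $V(\Lambda')$ with $\Lambda'<\Lambda$. By $(*)$ and the choice of $\Lambda$, the class $[X]$ kills it. Hence $[X]=[X]1_\lambda\in J$. Since the indecomposables form a basis, $X$ is one of those spanning $J$. This proves the claim.

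**Step 2.** *For every $i$ and every $Y\in\mathcal U(\lambda,\mu)$, the map $\operatorname{Hom}(C^i,Y)\to\operatorname{Nat}(\Phi(C^i),\Phi(Y))$ is onto. If $\Phi(C)$ is acyclic, so is the complex $\operatorname{Nat}(\Phi(C^i),\Phi(C))$.*

We use an adjunction argument familiar from cell 2-representations; compare [MM]. By Step 1 and additivity, we may replace $C^i$ by a composite $RQ$ as above. Let $Q'$ be left adjoint to $Q$, and consider the following maps, which are natural in $Y$:
$$\operatorname{Hom}(RQ,Y)\xrightarrow{\ \Phi\ }\operatorname{Nat}(\Phi(RQ),\Phi(Y))\cong\operatorname{Nat}(\Phi(R),\Phi(YQ'))\xrightarrow{\ \mathrm{ev}_v\ }\operatorname{Hom}(Rv,YQ'v).$$
The evaluation $\mathrm{ev}_v$ is injective, since $v$ generates the weight $\Lambda$ category under shifts, sums and summands. The whole composite is the adjunction isomorphism $\operatorname{Hom}(RQ,Y)\cong\operatorname{Hom}(R,YQ')$ followed by the quotient map defining $\mathcal L(\Lambda)$, so it is onto.

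Therefore $\mathrm{ev}_v$ is bijective and the first arrow is onto. Moreover $\operatorname{Nat}(\Phi(RQ),\Phi(C))\cong\operatorname{Hom}(Rv,C(Q'v))$, which gives the second claim.

**Step 3.** There are an index $i$ with $\Phi(C^i)\ne0$ and maps $h:C^i\to C^{i-1}$, $h':C^{i+1}\to C^i$ such that
$$\Phi(d^{i-1}h+h'd^i)=\mathrm{id}.$$
If $\Phi(C)$ is null-homotopic, take any $i$ with $\Phi(C^i)\neq0$ and lift a null-homotopy by Step 2. Otherwise take $i$ maximal with $\Phi(C^i)\ne0$. The identity is then a cycle in $\operatorname{Nat}(\Phi(C^i),\Phi(C))$, hence a boundary by Step 2. Lift a preimage to $h$ and put $h'=0$.

In the given decomposition of $C^i$, choose a summand $X$ with $\Phi(X)\ne0$. Let $r\in\operatorname{End}(X)$ be the corresponding diagonal entry of $d^{i-1}h+h'd^i$. It is a sum of composites $X\to X'\to X$ with $X'$ indecomposable, in which one factor is an entry of $d$. If such a composite were invertible, both factors would be isomorphisms, contrary to minimality. Since $\operatorname{End}(X)$ is local, $1-r$ is invertible. But $\Phi(1-r)=0$, contradicting $\Phi(X)\ne0$. ∎

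## References

* [BN] D. Bar-Natan, *Fast Khovanov homology computations*, J. Knot Theory Ramifications 16 (2007).
* [BL] A. Beliakova and A. D. Lauda, *Categorified quantum sl(2) is an inverse limit of flag 2-categories*, Transform. Groups 19 (2014); arXiv:1205.3608.
* [Br] J. Brundan, *On the definition of Kac–Moody 2-category*, Math. Ann. 364 (2016).
* [BD] J. Brundan and N. Davidson, *Categorical actions and crystals*, arXiv:1603.08938.
* [CR] J. Chuang and R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).
* [EH] B. Elias and M. Hogancamp, *Categorical diagonalization of full twists*, arXiv:1801.00191.
* [KK] S.-J. Kang and M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012); arXiv:1102.4677.
* [KL] M. Khovanov and A. D. Lauda, *A categorification of quantum sl(n)*, Quantum Topol. 1 (2010); arXiv:0807.3250.
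* [La] A. D. Lauda, *A categorification of quantum sl(2)*, Adv. Math. 225 (2010); arXiv:0803.3652.
* [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
* [MM] V. Mazorchuk and V. Miemietz, *Cell 2-representations of finitary 2-categories*, Compos. Math. 147 (2011); arXiv:1011.3322.
* [R1] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.
* [R2] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012).
* [V] L. Vera, *Faithfulness of simple 2-representations of $\mathfrak{sl}_2$*, arXiv:2011.13003.
* [W] B. Webster, *Knot invariants and higher representation theory*, Mem. Amer. Math. Soc. 250 (2017).
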